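# Completeness of the Super-Grassmannian for CFT$_3$ and the Reconstruction of AdS$_4$ Correlators from Their Primaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The super-Grassmannian integral is known to solve the superconformal Ward identities of conserved multiplets in three dimensions. We prove the converse for every number $\mathcal N\ge1$ of supersymmetries and every number $n\ge4$ of points: each local analytic solution is such an integral. We determine which integrands integrate to zero, and show that at generic kinematics the integrand can be given the exact little-group weights. We then ask when some components determine the rest. For homogeneous $\mathcal N=1$ solutions, at least $2^n/(n^2-n+2)$ components are needed, and the four-gluino function leaves one function of a cross-ratio undetermined in the four-gluon function. For full Euclidean correlators, with their Ward–Takahashi terms, analyticity removes this ambiguity: the components with three superconformal primaries fix the entire super-correlator, for all $\mathcal N$ and $n$. In particular, the gluino four-point function determines the gluon one, and the gravitino determines the graviton, without any use of perturbation theory.

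## 1 Introduction

Correlators of conserved currents are among the most universal observables of a three-dimensional conformal field theory, and through holography they describe gluons and gravitons in (A)dS$_4$. Much of the progress in bootstrapping them has come from better kinematic variables. Spinor helicity variables [1] isolate the physical polarizations, and twistors [2] linearize the conformal generators. The orthogonal Grassmannian of [3] turns the conformal Ward identities into delta function constraints. It has since led to recursion relations [4] and to five-point gluon and graviton correlators [5, 6].

Bala, Jain, Dhruva K.S. and Rao [7] extended the Grassmannian to $\mathcal N=1$ supersymmetry, using the superspace of [8]. They showed that an operator-valued fermionic delta function solves the homogeneous superconformal Ward identities. They also found that the integrand of one component fixes the integrands of all the others, and so obtained the four-gluon integrand from the four-gluino one. The construction was extended to $\mathcal N=2,3,4$ in [9]. Huang, Kuo, Liu and Mei [10] gave an independent construction, and recovered full tree-level $\mathcal N=2$ correlators up to four points from their discontinuities.

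Two questions remain. First, these works show that the integral is a solution, whereas a bootstrap needs every solution to be such an integral. This converse is often assumed [10, 11], but we know of no proof. Second, the relations of [7] hold between integrands of discontinuities. Integrands are not unique, so it is not clear what these relations imply for the correlators themselves.

We answer both questions. Theorem 1 proves the converse for all $\mathcal N\geq 1$ and $n\geq 4$. Theorem 2 shows that a single component does not determine a homogeneous solution, and finds the exact ambiguity at four points. Theorem 3 shows that reconstruction does hold for full correlators, in any theory whose correlators are analytic at non-exceptional Euclidean momenta.

The proof of Theorem 1 uses the Penrose transform [12]. For $\mathcal N=1$ the Ward identities reduce to the parabolic 2-Dirac equation, whose Penrose transform was worked out by Salač [13], so the cohomological isomorphism in that case is essentially his. Analogous results for massless fields on even-dimensional manifolds are in [14]. For bosonic tempered distributions on real kinematics, a related completeness statement follows from the work of Kudla, Rallis and Zhu [15]. What we add to this is the identification with the superconformal Ward identities, the extension to all $\mathcal N$, and the treatment of the little group. The proof of Theorem 3 uses Risager's three-line shift [16].

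In *section 2* we fix conventions. *Section 3* contains the completeness theorem, and *section 4* constructs solutions with vanishing components. *Section 5* treats full correlators, with applications to AdS$_4$. We close in *section 6*. *Appendix A* computes the cohomology groups used in section 3, and *appendix B* deals with the little group.

## 2 Setting the stage for $\mathcal N$-extended SCFT$_3$

We use the variables of [7, 9]. A positive-helicity multiplet is a polynomial in Grassmann variables $\xi^A$, $A=1,\dots,\mathcal N$,
$$\mathbf J_s=J_s+\xi^AJ^A_{s+\frac12}+\cdots .$$
For $s>0$, the first component is the superconformal primary. A negative-helicity multiplet has the same form with $(\lambda,\bar\lambda,\xi)$ replaced by $(\bar\lambda,\lambda,\bar\xi)$. We rename the variables of such legs so that all legs look alike. Up to normalization, the supercharges are then
$$\mathcal Q^{Aa}=\sum_i\Big(\bar\lambda_i^a\xi_i^A+\lambda_i^a\frac{\partial}{\partial\xi_i^A}\Big),\qquad 
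\mathcal S^A_a=\sum_i\Big(\xi_i^A\frac{\partial}{\partial\lambda_i^a}+\frac{\partial}{\partial\xi_i^A}\frac{\partial}{\partial\bar\lambda_i^a}\Big).\tag{2.1}$$
They generate $\mathfrak{osp}(\mathcal N|4)$. The little-group condition on a super-correlator $\Psi$ is
$$h_i\Psi=2s_i\Psi,\qquad h_i=\bar\lambda_i\cdot\partial_{\bar\lambda_i}-\lambda_i\cdot\partial_{\lambda_i}-\xi_i\cdot\partial_{\xi_i}.\tag{2.2}$$
The exchange $\lambda_i\leftrightarrow\bar\lambda_i$, $\xi_i^A\leftrightarrow\partial/\partial\xi_i^A$ preserves (2.1). We call it a *flip* of leg $i$.

We write $\langle ij\rangle=\lambda_i^1\lambda_j^2-\lambda_i^2\lambda_j^1$, with bars denoting $\bar\lambda$. The momenta are $p_i^{ab}=\lambda_i^{(a}\bar\lambda_i^{b)}$, and the energies are $E_i=\frac12\langle i\bar\imath\rangle$. With $P=\sum p_i$ and $E=\sum E_i$, momentum conservation reads
$$\sum_i\lambda_i^a\bar\lambda_i^b=E\,\epsilon^{ab}.\tag{2.3}$$

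The spinors form a $2n\times2$ matrix $\Lambda$. A *local solution* at a point $\Lambda_0$ of rank two with $P=0$ is an expression $\Psi=\delta^3(P)\psi$ annihilated by (2.1), where $\psi$ is holomorphic on $\{P=0\}$ near $\Lambda_0$.

We will use one consequence of (2.1) repeatedly. Choose one value of $A$ and a set $\mathcal L$ of legs. Expand
$$\Psi=\Psi_\emptyset+\sum_{i\in\mathcal L}\xi_i^A\Psi_i+\cdots$$
in the variables $\xi^A_i$ with $i\in\mathcal L$. If $\Psi_\emptyset=0$, or if $\mathcal L$ contains all legs, the terms of $\mathcal Q^A\Psi=\mathcal S^A\Psi=0$ independent of these variables give
$$\sum_{i\in\mathcal L}\lambda_i^a\Psi_i=0,\qquad\sum_{i\in\mathcal L}\frac{\partial\Psi_i}{\partial\bar\lambda_i^a}=0.\tag{2.4}$$

## 3 Formalism: the complete super-Grassmannian

### 3.1 Pure spinors and contours

Give $\mathbb C^{2n}$ the quadratic form $\sum\lambda_i\bar\lambda_i$. A vector $v=(\lambda_i,\bar\lambda_i)$ acts on polynomials in $\xi_1,\dots,\xi_n$ by the Clifford multiplication
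$$\gamma(v)=\sum_i(\bar\lambda_i\xi_i+\lambda_i\partial_{\xi_i}).$$
Momentum conservation says that the columns of $\Lambda$ span a null 2-plane, which we also call $\Lambda$. We identify the matrix $C$ of [3, 7] with its kernel, a null $n$-plane, so that $\delta(C\cdot\Lambda)$ imposes $\Lambda\subset C$.

Each $C$ has a *pure spinor* $w(\xi)$, unique up to scale, with $\gamma(v)w=0$ for all $v\in C$. It is even on one branch $Z^+$ of the Grassmannian and odd on the other branch $Z^-$. We consider
$$\Psi[F]=\int dC\;\delta^{2n}(C\cdot\Lambda)\,w^{\mathcal N}F(w),\qquad w^{\mathcal N}=w(\xi^1)\cdots w(\xi^{\mathcal N}),\tag{3.1}$$
where $F$ is homogeneous of degree $-\kappa$, with $\kappa=2n-6+\mathcal N$.

This is the integral of [7, 9]. Their fermionic delta function is the product of $\gamma(v)$ over a basis of $C$. Acting on $1$, it gives $w_{\rm top}\,w$, where $w_{\rm top}$ is the coefficient of $\xi_1\cdots\xi_n$ in $w$. Their integrand is therefore $F/w_{\rm top}^{\mathcal N}$. On the branch where $w_{\rm top}$ vanishes identically, one uses the Fourier-transformed block of [7, appendix D].

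As shown in those papers, (3.1) solves the Ward identities. Indeed, $\mathcal Q$ and $\mathcal S$ act on $\delta^{2n}(C\cdot\Lambda)w^{\mathcal N}$ through operators $\gamma(v)$ with $v\in C$.

In the chart $\bar\lambda_i=c_{ij}\lambda_j$, with $c$ antisymmetric, we have $w=\exp(\frac12\xi c\xi)$. Using the delta functions to eliminate $c_{1j}$ and $c_{2j}$ gives, up to a constant,
$$\Psi[F]=\delta^3(P)\,\langle12\rangle^{3-n}\oint\prod_{3\le k<l}dc_{kl}\;F(c)\,\exp\Big(\tfrac12\sum_A\xi^Ac\,\xi^A\Big).\tag{3.2}$$
The other charts follow by flips and permutations.

We now specify a contour. Fix a branch $Z$. The planes $C\supset\Lambda$ form a compact variety $Z_\Lambda\subset Z$, the spinor variety of $\Lambda^\perp/\Lambda$. It has dimension $d=\binom{n-2}2$ and canonical bundle $\mathcal O(-(2n-6))$. Put $Z_0=Z_{\Lambda_0}$.

Choose linear forms $\ell_0,\dots,\ell_d$ in $w$ with no common zero on $Z_0$. We may take $\ell_0$ to be any component of $w$ that is not identically zero there. For nonempty $I\subset\{0,\dots,d\}$, set
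$$K_I=\{C\in Z_0:\ |\ell_i|=\max_j|\ell_j|\ \text{ for all } i\in I\},\qquad\Gamma=K_{\{0,\dots,d\}}.$$
The set $\Gamma$ is a real $d$-cycle lying in a single chart, and it is our contour.

An *integrand* is a function of degree $-\kappa$ holomorphic in a neighbourhood of $\Gamma$ in $Z$. It is *trivial* if it is a sum $F_0+\dots+F_d$, where $F_j$ is holomorphic near $K_{\{0,\dots,d\}\setminus\{j\}}$. For $n=4$, $\Gamma$ is a circle, and a trivial integrand is the sum of one function regular inside it and one regular outside it.

> **Theorem 1 (Completeness).** Let $\mathcal N\ge1$ and $n\ge4$.
>
> (a) Every local solution at $\Lambda_0$ equals $\Psi[F^+]+\Psi[F^-]$, with one integrand on each branch. The integrands are unique up to trivial ones, and trivial ones integrate to zero.
>
> (b) Suppose that at $\Lambda_0$ the momenta span $\mathbb C^3$ and all $E_i\neq0$. If $n=4$, suppose also that no sum $\pm E_1\pm E_2\pm E_3\pm E_4$ vanishes. Then, after a suitable rescaling of the $\ell_i$, every local solution obeying (2.2) has integrands with exactly the corresponding little-group weights.

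We prove (a) in the next three subsections, and (b) in appendix B.

### 3.2 The algebraic Ward identities

The anticommutators of $\mathcal Q$ and $\mathcal S$ contain the R-symmetry generators
$$\mathcal R^{AB}=\sum_i\big(\xi_i^A\partial_{\xi_i^B}-\xi_i^B\partial_{\xi_i^A}\big).$$
The Grassmann algebra is the $\mathcal N$th tensor power of the spinor module of $\mathfrak{so}(2n)$, and $\mathcal R^{AB}$ is the contraction of the gamma matrices of factors $A$ and $B$. Squaring it shows that the quadratic Casimir of $\mathfrak{so}(2n)$ is a constant plus a multiple of $\sum(\mathcal R^{AB})^2$. The Casimir therefore has the same value on every R-invariant vector as on $w^{\mathcal N}$.

All weights have entries in $[-\frac{\mathcal N}2,\frac{\mathcal N}2]$. So only the highest weights $(\frac{\mathcal N}2,\dots,\frac{\mathcal N}2,\pm\frac{\mathcal N}2)$ attain this value, and each occurs once. Thus $\psi$ lies in the sum of the two irreducible modules spanned by the vectors $w^{\mathcal N}$. This is a case of skew Howe duality [17].

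Next use $\mathcal Q\psi=0$. Since $O(2n)$ preserves the Ward identities, we may work at the standard point
$$\Lambda_*:\qquad\lambda_1=(1,0),\quad\lambda_2=(0,1),\quad\text{all other spinors zero}.$$
There the equation says that $\psi$ is independent of $\xi_1^A$ and $\xi_2^A$. In each of the two modules this selects an extreme eigenspace of $h_1+h_2$, which is irreducible under $\mathfrak{so}(2n-4)$. Hence
$$\psi(\Lambda)\in\mathcal V^+_\Lambda\oplus\mathcal V^-_\Lambda,\qquad\mathcal V^\pm_\Lambda={\rm span}\{w^{\mathcal N}:C\in Z^\pm_\Lambda\}.$$

The two parts have opposite parity in $\xi^1$, so each is a solution. We treat one branch from now on. We regard $\psi(\Lambda)$ as a linear functional on polynomials of degree $\mathcal N$ in $w$, whose values on monomials are the component correlators.

Finally, Lorentz and dilatation invariance give $\psi(\Lambda G)=(\det G)^{3-n}\psi(\Lambda)$ for $G\in GL(2)$ near the identity. So $\psi$ is a local section of a vector bundle $\mathcal V$ over the space $X$ of null 2-planes.

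### 3.3 The integral as a Penrose transform

Let $Y=\{(\Lambda,C):\Lambda\subset C\}$, and let $\mathcal T=C/\Lambda$, a bundle of rank $n-2$ on $Y$. The fibres of $Y\to Z$ have tangent space ${\rm Hom}(\Lambda,\mathcal T)$. By the holomorphic Poincaré lemma along these fibres, the complex
$$\Omega^p=\wedge^p(\Lambda\otimes\mathcal T^*)\otimes\mathcal O(-\kappa)$$
resolves the sheaf of functions of degree $-\kappa$ on $Z$.

Take germs along the compact fibre of $Y\to X$ over $\Lambda_0$, which is a copy of $Z_0$. Let $\mathscr F$ be the sheaf on $Z_0$ of germs of functions of degree $-\kappa$ on the ambient space $Z$. We obtain the spectral sequence [12]
$$\mathsf E_1^{p,q}\Rightarrow H^{p+q}(Z_0,\mathscr F).$$
Here $\mathsf E_1^{p,q}$ is the space of germs at $\Lambda_0$ of sections of the bundle with fibre
$$H^q(Z_\Lambda,\Omega^p)\cong H^{d-q}\big(Z_\Lambda,\wedge^p(\mathbb C^2\otimes\mathcal T)\otimes\mathcal O(\mathcal N)\big)^*.\tag{3.3}$$
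The isomorphism is Serre duality.

Appendix A shows that the only nonzero terms with $p+q\le d+1$ are $(p,q)=(0,d)$ and $(1,d)$. It follows that
$$H^q(Z_0,\mathscr F)=0\quad(q<d),\qquad H^d(Z_0,\mathscr F)\cong\ker\big(\mathrm d_1:\mathsf E_1^{0,d}\to\mathsf E_1^{1,d}\big).\tag{3.4}$$
By (3.3) and the Borel–Weil theorem, $\mathsf E_1^{0,d}$ consists of the germs of sections of $\mathcal V$.

Each $K_I$ is a compact analytic polyhedron in an affine open subset of $Z$, so it has a basis of Stein neighbourhoods in $Z$. By Cartan's theorem B, $\mathscr F$ is acyclic on it. The closed cover $K_{\{0\}},\dots,K_{\{d\}}$ therefore computes the cohomology [18], and
$$H^d(Z_0,\mathscr F)=\{\text{integrands}\}/\{\text{trivial integrands}\}.$$

The isomorphism (3.4) restricts a class to each nearby $Z_\Lambda$ and applies Serre duality. The map $(\ell_0:\dots:\ell_d)$ is finite on $Z_\Lambda$, and the contour is the preimage of the standard torus. The Serre pairing is thus the residue integral over the contour [19]. In other words, (3.4) is the map $F\mapsto\Psi[F]$.

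### 3.4 The differential Ward identities

It remains to prove that every local solution obeys $\mathrm d_1\psi=0$. By $O(2n)$ covariance, it suffices to check this at $\Lambda_*$ on the odd branch.

Let $w_k$ be the coefficient of $\xi_k$ in $w$. Let $m(w)$ be a monomial of degree $\mathcal N-1$ that is not identically zero on $Z_{\Lambda_*}$. Define a vector in $\Lambda_*^\perp/\Lambda_*$ by
$$\tau(w):\qquad\lambda_k=0,\quad\bar\lambda_k=m(w)\,w_k\qquad(k\ge3).$$
A generic odd pure spinor has the form $(\sum w_k\xi_k)e^\omega$ with $\omega$ quadratic, so $\gamma(\tau)w=0$. Hence $\tau$ is a nonzero section of $\mathcal T\otimes\mathcal O(\mathcal N)$.

The operator $\mathrm d_1$ is induced by differentiation along ${\rm Hom}(\Lambda,\mathcal T)$. Pairing it with $\tau$ through (3.3) gives, at $\Lambda_*$,
$$(\mathrm d_1\psi)_a(\tau)=\sum_{k\ge3}\frac{\partial\,\psi(m\,w_k)}{\partial\bar\lambda_k^a}+\beta_a\big(\psi(\Lambda_*)\big),\tag{3.5}$$
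where $\beta_a$ is linear and involves no derivatives.

Now apply (2.4) with $A=1$ and all legs. Write $\lambda_k=x_k^1\lambda_1+x_k^2\lambda_2$, and use the first equation to eliminate $\Psi_1$ and $\Psi_2$ from the second. The result is
$$\sum_{k\ge3}\Big(\frac\partial{\partial\bar\lambda_k^a}-x_k^1\frac\partial{\partial\bar\lambda_1^a}-x_k^2\frac\partial{\partial\bar\lambda_2^a}\Big)\psi(m\,w_k)=0.$$
We have dropped $\delta^3(P)$, since these vector fields annihilate $P$. At $\Lambda_*$ the $x_k$ vanish, so the sum in (3.5) is zero for every solution.

The integrals $\Psi[F]$ are solutions and lie in $\ker\mathrm d_1$. Their values at $\Lambda_*$ fill $\mathcal V_{\Lambda_*}$, because every class in $H^d(Z_{\Lambda_*},\mathcal O(-\kappa))$ is represented by a rational function that extends to $Z$. Therefore $\beta_a=0$, and (3.5) vanishes for every solution.

As $\psi$ ranges over all solutions, the values $\mathrm d_1\psi(\Lambda_*)$ form a subspace of $\mathbb C^2\otimes H^0(\mathcal T\otimes\mathcal O(\mathcal N))^*$. This subspace is invariant under $\mathfrak{gl}(2)\oplus\mathfrak{so}(2n-4)$, and we have just shown that it is proper. The ambient module is irreducible by appendix A, so the subspace is zero. This proves Theorem 1(a). ∎

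## 4 Examples: super-correlators with vanishing components

In this section $\mathcal N=1$. The component $\Psi_I$, the coefficient of $\prod_{i\in I}\xi_i$, has integrand $w_IF$. This is the algebraic relation of [7]. However, $w_IF$ can integrate to zero when $F$ does not, because $w_I$ can cancel a pole. We now measure this effect.

Call $I$ *allowed* if $\sum s_i+|I|/2$ is an integer. The other components vanish in a physical correlator, by invariance under a $2\pi$ rotation. The $2^{n-1}$ allowed sets all belong to one branch, and we consider local solutions of (2.1) and (2.2) on that branch, at generic kinematics.

> **Theorem 2 (Ambiguity).**
>
> (a) Any set of components that determines all such solutions has at least $2^n/(n^2-n+2)$ elements.
>
> (b) Let $n=4$ and $\sum s_i\in\mathbb Z$. The solutions with $\Psi_\emptyset=0$ are exactly
> $$\delta^3(P)\,\frac{g(\langle ij\rangle/E)}{E^2}\Big(E\,\xi_1\xi_2\xi_3\xi_4+\tfrac14\epsilon_{ijkl}\,\xi_i\xi_j\langle kl\rangle\Big),\tag{4.1}$$
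> where $g$ is any holomorphic function of degree $-(2s_i+1)$ in each label $i$.

The bound in (a) has the correct exponential growth. The $2^{n-3}$ allowed components with $1,2\notin I$ always suffice, by the argument given after (5.3).

### 4.1 $n$-point functions

The matrix $c$ has rank two when the $d$ functions
$$y_{kl}=c_{kl}-\frac{c_{1k}c_{2l}-c_{1l}c_{2k}}{c_{12}},\qquad3\le k<l,$$
vanish. By (2.3), the rank-two solution of $\bar\lambda=c\lambda$ is $c_{ij}=\langle\bar\imath\bar\jmath\rangle/E$. In (3.2), take $F=c_{12}^{3-n}g(c)/\prod y_{kl}$ and a small torus around this point.

To compute the Jacobian, note that a variation of $c$ at fixed $\Lambda$ is a two-form on $\mathbb C^n/{\rm span}(\lambda^1,\lambda^2)$. The variation of $y$ is its restriction to $\ker c$. In the bases labelled by $k\ge3$, the map from $\ker c$ to this quotient has determinant
$$\frac{\det\big(\sum_i\lambda_i^a\bar\lambda_i^b\big)}{\langle12\rangle\langle\bar1\bar2\rangle}=\frac{E^2}{\langle12\rangle\langle\bar1\bar2\rangle}.$$
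The Jacobian on two-forms is its $(n-3)$rd power. The residue is therefore
$$\Psi_g=\delta^3(P)\,E^{3-n}\,g\Big(\frac{\langle\bar\imath\bar\jmath\rangle}E\Big)\Big(1+\sum_{i<j}\xi_i\xi_j\frac{\langle\bar\imath\bar\jmath\rangle}E\Big).\tag{4.2}$$
The exponential terminates because $c$ has rank two.

Now flip the legs in an allowed set $J$. The resulting solution has $\Psi_I=0$ unless $I$ differs from $J$ in at most two elements. Condition (2.2) asks that $g$ have degree $2s_i$ in $i\notin J$ and degree $-(2s_i+1)$ in $i\in J$. These degrees have an even sum, so a Laurent monomial in the brackets realizes them.

A determining set must therefore contain an element within distance two of every allowed $J$. Each element serves at most $1+\binom n2$ of the $2^{n-1}$ choices of $J$. This proves (a).

### 4.2 Four-point functions

Suppose $\Psi_\emptyset=0$, and extend $\Psi_{ij}$ antisymmetrically. The terms linear in $\xi$ in the Ward identities are
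$$\sum_i\lambda_i^a\Psi_{ik}=0,\qquad\sum_i\frac{\partial\Psi_{ik}}{\partial\bar\lambda_i^a}=0.$$
The first gives $\Psi_{ij}=\frac12\epsilon_{ijkl}\langle kl\rangle\,\delta^3(P)\,\phi$ for a single function $\phi$.

The second then says that $\phi$ is unchanged by every variation of $\bar\lambda$ that preserves $\sum\lambda_i^a\bar\lambda_i^b$. So $\phi$ depends only on $\lambda$ and $E$, and Lorentz and dilatation invariance give $\phi=E^{-2}g(\langle ij\rangle/E)$.

The $\xi_1\xi_2\xi_3$ term of $\mathcal Q\Psi=0$, together with (2.3), gives $\Psi_{1234}=E\,\delta^3(P)\,\phi$. Condition (2.2) fixes the degrees of $g$. Conversely, (4.1) is (4.2) with all four legs flipped, so it is a solution. This proves (b). ∎

Take $s_i=\frac12$ and restore the usual labels for the helicities $(-+-+)$. With the gluino function held fixed, the gluon function can be shifted by
$$\frac{(|p_1|-|p_2|+|p_3|-|p_4|)^3}{\langle\bar12\rangle\langle2\bar3\rangle\langle\bar34\rangle\langle4\bar1\rangle}\;f\!\left(\frac{\langle\bar12\rangle\langle\bar34\rangle}{\langle\bar1\bar3\rangle\langle24\rangle}\right)\tag{4.3}$$
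with $f$ arbitrary, and by nothing else.

This ambiguity is visible in the example of [7]. There the primary component has coefficient proportional to $S+T-U$, in terms of the Grassmannian Mandelstam variables. The gluon integrand has a pole on this locus and the gluino integrand does not. The residue at that pole is of the form (4.3), and the gluino correlator cannot decide whether the contour encloses it.

## 5 Application: full AdS$_4$ correlators from their primaries

Full correlators obey (2.1) with inhomogeneous terms. These come from longitudinal components and contact terms, which the Ward–Takahashi identities express through lower-point functions [1, 10].

We work at Euclidean momenta, where
$$\bar\lambda_i=\sigma_i\big(-(\lambda_i^2)^*,\,(\lambda_i^1)^*\big)$$
and $\sigma_i=\pm1$ records the helicity of leg $i$. A configuration is *non-exceptional* if no nonempty proper subset of the momenta sums to zero. The non-exceptional set is connected, since the excluded loci have real codimension three.

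> **Theorem 3 (Reconstruction).** Let $\mathcal N\ge1$, $n\ge4$ and $s_1,s_2,s_3\ge0$. Consider two Euclidean super-correlators with the same helicities, obeying (2.2) and real-analytic at non-exceptional momenta. Suppose they obey the $\mathcal Q$ and $\mathcal S$ Ward identities with the same inhomogeneous terms. If they agree at $\xi_1=\xi_2=\xi_3=0$, then they agree at all non-exceptional momenta.

No assumption is made about growth near exceptional momenta.

### 5.1 Proof for $\mathcal N=1$

Let $\Psi$ be the difference of the two correlators. It solves the homogeneous identities. Two of the three chosen legs have the same helicity sign, and we label them so that $\sigma_2=\sigma_3$.

Apply (2.4) with $\mathcal L=\{1,2,3\}$. Where $\langle23\rangle\neq0$, the first equation gives
$$(\Psi_1,\Psi_2,\Psi_3)=(\langle23\rangle,\langle31\rangle,\langle12\rangle)\,\delta^3(P)\,\phi.$$
The second becomes
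$$V_a\phi=0,\qquad V_a=\langle23\rangle\frac\partial{\partial\bar\lambda_1^a}+\langle31\rangle\frac\partial{\partial\bar\lambda_2^a}+\langle12\rangle\frac\partial{\partial\bar\lambda_3^a}.\tag{5.1}$$
The $V_a$ generate the three-line shift of [16]. By the Schouten identity they preserve the matrix $\sum_{i\le3}\lambda_i^a\bar\lambda_i^b$, and they span all variations of $\bar\lambda_1,\bar\lambda_2,\bar\lambda_3$ that do so. By (2.2), $\phi$ acquires the phase $e^{-i(2s_1+1)\theta}$ under $\lambda_1\to e^{i\theta}\lambda_1$.

**Coordinates near a soft limit.** Let $L$ be the $2\times2$ matrix with columns $\lambda_2,\lambda_3$, and write $\lambda_1=Lz$ with $z\in\mathbb C^2$, $|z|<1$. The matrix preserved by $V_a$ is equivalent to the positive Hermitian matrix
$$M=\sigma_2\sum_{i\le3}\sigma_i\lambda_i\lambda_i^\dagger=LDL^\dagger,\qquad D=1+\sigma_1\sigma_2\,zz^\dagger.$$
Thus $L=M^{1/2}uD^{-1/2}$ with $u\in U(2)$, and $(M,u,z)$ are coordinates for the first three legs.

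Fix generic spinors for legs $4,\dots,n$. Momentum conservation fixes the traceless part of $M$, and we take its trace large. For $|z|<\varepsilon$ with $\varepsilon$ small, and for all $u$, the momenta $p_2,p_3$ are then large, while $p_1$ is small and vanishes only at $z=0$.

Every configuration with $0<|z|<\varepsilon$ is non-exceptional. To see this, it suffices to test subsets that do not contain leg 1:

- If the subset contains neither 2 nor 3, its sum is nonzero by genericity.
- If it contains exactly one of them, its sum is large.
- If it contains both, its sum is $-p_1$ minus a possibly empty sum of the momenta $p_4,\dots,p_n$, which is nonzero.

**Holomorphy.** The $V_a$ annihilate $L$, $z$ and $M$. So they span the same space as the two vector fields
$$W_b=\frac\partial{\partial z_b^*}+\mathcal A_b .$$
Here $\mathcal A_b$ is the complexified left-invariant vector field on $U(2)$ defined by
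$$\delta u=u\,D^{-1/2}\,\frac{\partial D^{1/2}}{\partial z_b^*}.$$

For any polynomial $\Pi$ in the entries of $L$ and $1/\det L$, define
$$\Phi(z)=\int_{U(2)}du\;\Pi(L)\,\phi .$$
We have $W_b(\Pi\phi)=0$, and the $\mathcal A_b$ term integrates to zero against the Haar measure. Hence $\Phi$ is holomorphic on the punctured ball $0<|z|<\varepsilon$ in $\mathbb C^2$. By Hartogs' theorem it extends holomorphically to $z=0$.

The little group of leg 1 rotates the phase of $z$ and fixes $M$, $u$ and $L$. Therefore
$$\Phi(e^{i\theta}z)=e^{-i(2s_1+1)\theta}\,\Phi(z).\tag{5.2}$$
A power series in $z$ contains only non-negative weights, so $\Phi=0$.

At fixed $z$ and $M$, the functions $\Pi(L)$ are all the polynomials in $u$ and $1/\det u$, which are dense in the continuous functions on $U(2)$. So $\phi=0$. Varying the trace of $M$ and the remaining legs, we conclude that on an open set
$$\Psi\big|_{\xi_2=\xi_3=0}=\Psi_\emptyset+\xi_1\Psi_1=0.\tag{5.3}$$

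**The remaining components.** Suppose $\Psi\ne0$ on this open set, and let $\Psi^{(k)}$ be its part of lowest degree in $(\xi_2,\xi_3)$. By (5.3), $k\ge1$. The degree $k-1$ part of $\mathcal Q\Psi=0$ is
$$(\lambda_2^a\partial_{\xi_2}+\lambda_3^a\partial_{\xi_3})\Psi^{(k)}=0.$$
Since $\langle23\rangle\ne0$, this forces $\Psi^{(k)}=0$, a contradiction. So $\Psi$ vanishes on an open set, and by analyticity it vanishes at all non-exceptional momenta.

### 5.2 Proof for general $\mathcal N$

Let $\Psi^{[k]}$ be the difference $\Psi$ with $\xi_1^A=\xi_2^A=\xi_3^A=0$ for all $A\le k$. By hypothesis, $\Psi^{[\mathcal N]}=0$.

Suppose $\Psi^{[k]}=0$. The supercharges with $A=k$ annihilate $\Psi^{[k-1]}$, because they do not involve the variables that were set to zero. Expand $\Psi^{[k-1]}$ in the $\xi^B$ with $B\neq k$. Each coefficient is an $\mathcal N=1$ solution with spins at least $s_i$, and it vanishes at $\xi^k_1=\xi_2^k=\xi_3^k=0$. Section 5.1 then gives $\Psi^{[k-1]}=0$. Descending to $k=0$ proves Theorem 3. ∎

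### 5.3 Gluons from gluinos and gravitons from gravitinos

Take four multiplets of the same spin $s>0$. By R-symmetry, the restriction of $\Psi$ to $\xi_1=\xi_2=\xi_3=0$ has only two terms, proportional to $1$ and to $\xi_4^1\cdots\xi_4^{\mathcal N}$.

For odd $\mathcal N$, the second term has half-integer total spin and vanishes. For even $\mathcal N$, it is odd under a reflection in $O(\mathcal N)$, so it vanishes when that reflection is a symmetry. In both cases **the four-point function of the primary, together with the inhomogeneous terms, determines the whole super-correlator**. The main examples are:

| $\mathcal N$ | $s$ | Primary (bulk field) | Determines |
|---|---|---|---|
| 1 | $\frac12$ | gluino | $\langle JJJJ\rangle$ |
| 1 | $\frac32$ | gravitino | $\langle TTTT\rangle$ |
| 2, with $O(2)$ symmetry | $1$ | graviphoton | $\langle TTTT\rangle$ |
| 3 | $\frac12$ | spin-$\frac12$ field of the supergravity multiplet | $\langle TTTT\rangle$ |

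These statements hold for each helicity and colour structure. They concern the correlators themselves rather than their discontinuities, and they are not restricted to tree level. They are consistent with Theorem 2 because no nonzero function (4.3) is analytic for all directions of a soft momentum.

## 6 Summary and Discussion

We have shown that the super-Grassmannian describes all local analytic solutions of the superconformal Ward identities, for every $\mathcal N\ge1$ and $n\ge4$, and we have identified the freedom in its integrand. That freedom prevents one component from determining a homogeneous solution. For full Euclidean correlators, analyticity restores the reconstruction: three primaries suffice at any multiplicity, and at four points a single component does under the conditions of section 5.3.

### Rational integrands

Theorem 1 is local and produces a holomorphic integrand. The known tree-level integrands are rational. It would be useful to characterize the solutions with this property.

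### Inhomogeneous terms

Theorem 1 applies to discontinuities, and to the difference of two correlators with the same inhomogeneous terms. It does not represent a full current correlator as a single Grassmannian integral, which remains an open problem [6].

### Explicit reconstruction

Theorem 3 is a uniqueness statement. Keeping the source terms in (5.1) gives an inhomogeneous Cauchy–Riemann equation, and solving it could give an integral formula for the graviton correlator in terms of the gravitino one.

## A Cohomology on the spinor variety

Put $r=n-2$. We use Bott's theorem [20] in the following form. Consider an irreducible homogeneous bundle on the spinor variety of $\mathfrak{so}(2r)$, and let $y$ be its highest weight plus $(r-1,\dots,1,0)$. If $y_k=\pm y_l$ for some $k\neq l$, all its cohomology vanishes. Otherwise the cohomology is irreducible and lies in the single degree
$$j=\#\{k<l:\ y_k+y_l<0\}.$$

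The bundles $\mathcal O(1)$ and $\mathcal T^*$ have highest weights $(\frac12,\dots,\frac12)$ and $(1,0,\dots,0)$. The bundle $\wedge^p(\mathbb C^2\otimes\mathcal T)$ is a sum of Schur functors $S_\alpha\mathcal T$, with $|\alpha|=p$ and $2\ge\alpha_1\ge\dots\ge\alpha_r\ge0$. For $S_\alpha\mathcal T\otimes\mathcal O(\mathcal N)$, the entries of $y$ in increasing order are
$$y_k=k-1+\tfrac{\mathcal N}2-\alpha_k .$$

Since $\mathcal N\ge1$, we have $y_k+y_l\ge k+l-5$. Only the pairs $(1,2)$ and $(1,3)$ can have a negative sum, so $j\le2$. There are two cases with $j>0$:

- If $j=1$, then $\alpha_1+\alpha_2\ge\mathcal N+2\ge3$, so $p\ge3$.
- If $j=2$, then $\alpha_1+\alpha_3\ge\mathcal N+3\ge4$, so $p\ge6$.

Hence $p-j\le1$ occurs only for $(p,j)=(0,0)$ and $(1,0)$. The total degree in (3.3) is $p+q=d+p-j$, which gives the vanishing used in section 3.3.

For $\alpha=(1)$, the weight is regular and $j=0$. So $H^0(\mathcal T\otimes\mathcal O(\mathcal N))$ is nonzero and irreducible, as used in section 3.4.

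## B Little-group covariance of the integrand

We prove Theorem 1(b) on one branch. Let $\mathfrak t$ be the abelian Lie algebra spanned by the operators $h_i-2s_i$. It acts on solutions and on $\mathscr F$, and the map $F\mapsto\Psi[F]$ intertwines the two actions. We must lift a $\mathfrak t$-invariant solution to a $\mathfrak t$-invariant integrand. The difficulty is that the little group does not preserve $Z_0$ and is not everywhere transverse to it.

**Step 1: the tangency locus is small.** An element $x\in\mathfrak t$ acts on $\mathbb C^{2n}$ by $(\lambda_i,\bar\lambda_i)\mapsto(x_i\lambda_i,-x_i\bar\lambda_i)$. Its vector field is tangent to $Z_0$ at $C$ exactly when $x\Lambda_0\subset C$.

For $x\neq0$, the space $\Lambda_0+x\Lambda_0$ has dimension four. Indeed, if $x\Lambda_0\zeta=\Lambda_0\zeta'$ with $\zeta\ne0$, then $p_i^{ab}\zeta_a\zeta'_b=0$ for all $i$. The momenta span $\mathbb C^3$, so $\zeta'=0$. Since every $E_i\ne0$, this forces $x=0$.

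This four-dimensional space is null exactly when
$$\sum_ix_i^2\,p_i=0,\qquad\sum_ix_iE_i=0.\tag{B.1}$$
In that case the planes $C$ containing it have codimension $\binom{n-2}2-\binom{n-4}2=2n-7$ in $Z_0$.

The first equation in (B.1) defines a variety of dimension $n-4$ in $\mathbb P(\mathfrak t)$. For $n=4$ it forces $x\propto(\pm1,\pm1,\pm1,\pm1)$, which the second equation excludes by hypothesis.

For $1\le q\le\min(n,d)$, choose a generic subspace $\mathfrak t_q\subset\mathfrak t$ of codimension $q-1$. Let $B_q\subset Z_0$ be the algebraic set on which some nonzero $x\in\mathfrak t_q$ is tangent to $Z_0$. For $n=4$ it is empty. For $n\ge5$,
$$\dim B_q\le(n-4)-(q-1)+d-(2n-7)<d-q.$$

**Step 2: the cover avoids it.** Let $|I|=d+1-q$. By the dimension bound, the image of $B_q$ in $\mathbb P^{d-q}$ under $(\ell_i)_{i\in I}$ lies in a hypersurface $\Delta_I=0$.

Choose radii $r_0\gg r_1\gg\dots\gg r_d$ such that, in each of the finitely many polynomials $\Delta_I$, one monomial dominates on the torus $|\ell_i|=r_i$. After the rescaling $\ell_i\to\ell_i/r_i$, we have $K_I\cap B_q=\emptyset$.

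**Step 3: vanishing on the cover.** Along $K_I$, a basis of $\mathfrak t_q$ is now linearly independent modulo $TZ_0$. By theorem B, there are holomorphic functions near $K_I$ that vanish on $Z_0$ and whose differentials along $Z_0$ are dual to this basis.

Flowing from their common zero set identifies a neighbourhood of $K_I$ with the product of that set and a ball. In a trivialization transported by the flow, $\mathfrak t_q$ acts by the coordinate derivatives of the ball. The Poincaré lemma gives
$$H^b(\mathfrak t_q,\mathscr F(K_I))=0\qquad(b>0).$$
Since $\dim\mathfrak t/\mathfrak t_q=q-1$, the Hochschild–Serre spectral sequence yields
$$H^q(\mathfrak t,\mathscr F(K_I))=0\qquad\text{for }|I|=d+1-q,\quad 1\le q\le d.\tag{B.2}$$
For $q>n$ this holds automatically.

**Step 4: lifting.** Put $\mathcal C^j=\bigoplus_{|I|=j+1}\mathscr F(K_I)$. By (3.4) and Theorem 1(a), the Čech sequence
$$0\to\mathcal C^0\to\dots\to\mathcal C^d\to\{\text{local solutions on this branch}\}\to0$$
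is exact. Let $\mathcal B^j\subset\mathcal C^j$ be the image of $\mathcal C^{j-1}$, with $\mathcal B^0=0$.

The obstruction to lifting an invariant solution to an invariant element of $\mathcal C^d$ lies in $H^1(\mathfrak t,\mathcal B^d)$. By (B.2), the connecting maps are injective:
$$H^1(\mathfrak t,\mathcal B^d)\hookrightarrow H^2(\mathfrak t,\mathcal B^{d-1})\hookrightarrow\dots\hookrightarrow H^{d+1}(\mathfrak t,\mathcal B^0)=0.$$
The obstruction therefore vanishes, which proves Theorem 1(b). ∎
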